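\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title{Asymptotic stability for configuration spaces}
\author{Claude}
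\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of growth of the rational homology of the unordered configuration spaces of any even dimensional manifold, in total and along every slope. For a closed oriented manifold, the total Betti number of the $n$th configuration space is asymptotic to a positive multiple of $n^{D-1}$, where $D$ is the dimension of the variety of square-zero cohomology classes. The proofs interpret the homology of a two-step nilpotent Lie algebra in terms of local cohomology.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the size of the rational homology of the space $B_n(M)$ of unordered configurations of $n$ distinct points in a $d$-manifold $M$.\footnote{Our manifolds are interiors of nonempty compact smooth manifolds with possibly empty boundary. They need not be connected or orientable. A superscript $w$ on a coefficient field denotes twisting by the orientation sheaf.} Write
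\[b_i(n)=\dim H_i(B_n(M);\Q),\]
and picture these numbers as a table with $n$ on the horizontal axis. For odd $d$ the table is known in closed form \cite{BCT}, so we assume throughout that $d\geq2$ is even. Its bottom edge is described by work of McDuff, Segal, and Church, and its top edge by work of Knudsen, Miller, and Tosteson.

\begin{theorem}[Homological and extremal stability \cite{Mc,Se,Ch,KMT}]\label{thm:known}
Fix $i\in\Z$. For large $n$, the function $b_i(n)$ is a polynomial, and $b_{(d-1)n-i}(n)$ is a quasi-polynomial of period at most $2$ and degree less than $\dim H_{d-1}(M;\Q^w)$.
\end{theorem}

This theorem describes rays of slope $0$ and $d-1$, but most of the homology usually lies between them. We show that the asymptotics of the entire table are governed by a single affine variety,
\[Z_M=\{(x,\eta)\in H_c^{\rm even}(M;\C^w)\times H^{\rm odd}(M;\C^w)\mid x^2=0,\ x\eta=0\}.\]
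Here $x^2$ is taken in $H_c^*(M;\C)$ and $x\eta$ in $H^*(M;\C)$. If $M$ is closed and oriented, then setting $u=x+\eta$ gives
\[Z_M=\{u\in H^*(M;\C)\mid u^2=0\}.\]

\begin{theorem}[Total growth]\label{thm:total}
There is a real number $c_M>0$ such that
\[\dim H_*(B_n(M);\Q)\sim c_M\,n^{\dim Z_M-1}\qquad(n\to\infty).\]
\end{theorem}

To locate this homology, give the linear coordinates on $H_c^j(M;\C^w)$ the \emph{slope} $d-j$ and those on $H^j(M;\C^w)$ the slope $(d+j-1)/2$. All slopes are integers. For an irreducible component $Y$ of $Z_M$, let $\mu(Y)$ be the largest slope of a coordinate not vanishing identically on $Y$, and set
\[\mu=\max_Y\mu(Y),\qquad D(\alpha)=\max\{\dim Y\mid \mu(Y)>\alpha\},\]
with $\max\varnothing=-\infty$. Let $Z_M^k\subseteq Z_M$ be the locus where all coordinates of slope other than $k$ vanish.

\begin{theorem}[Limit shape]\label{thm:shape}
There is a constant $C$ such that $b_i(n)=0$ for $i>\mu n+C$. Moreover, there are continuous functions $f_i:(0,\mu)\setminus\Z\to[0,\infty)$, depending periodically on $i\in\Z$, such that
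\[b_i(n)=\big(f_i(i/n)+o(1)\big)\,n^{D(i/n)-2}\qquad(n\to\infty),\]
uniformly for $i/n$ in compact subsets of $(0,\mu)\setminus\Z$. At every point of their domain, at least one $f_i$ is positive.
\end{theorem}

In particular, the top degree of $H_*(B_n(M);\Q)$ is $\mu n+o(n)$, so $\mu$ is the true extremal slope. The next result treats the remaining positive slopes.

\begin{theorem}[Asymptotic stability]\label{thm:rays}
Let $0<k\leq\mu$ be an integer, and set $e=\max\{D(k)-2,\ \dim Z_M^k-1\}$. For each $i\in\Z$, there is a periodic function $c_i$ such that
\[b_{kn-i}(n)=\big(c_i(n)+o(1)\big)\,n^{e}\qquad(n\to\infty).\]
The functions $c_i$ are not all zero. If $k=\mu$, their periods are at most $2$.
\end{theorem}

Taking $k=d-1$ shows that, whenever $H_{d-1}(M;\Q^w)\neq0$, the degree bound of Theorem \ref{thm:known} is attained for some $i$. In \cite[\S4.3]{KMT} it is asked whether quasi-polynomiality persists at slope $d-2$ when $H_{d-1}(M;\Q)=0$. The theorems above show that it does to leading order. They also determine the growth of the stable Betti numbers.

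\begin{corollary}\label{cor:stable}
Let $M$ be connected. If $\dim Z_M=1$, then $\lim_n b_i(n)=0$ for large $i$. Otherwise,
\[\lim_{n\to\infty}b_i(n)=(a_i+o(1))\,i^{\dim Z_M-2}\qquad(i\to\infty),\]
where the sequence $a_i$ is periodic and not identically zero.
\end{corollary}

\begin{example}
For $M=\mathbb{CP}^m$, the variety $Z_M$ is spanned by the powers of the generator with exponent greater than $m/2$. The total Betti number therefore has order $n^{\lceil m/2\rceil-1}$, and $\mu=2\lceil m/2\rceil-2$. This is the slope predicted by Maguire's conjecture on stable instability \cite{Ma}.
\end{example}

\begin{example}
For a closed, simply connected $4$-manifold with second Betti number $b\geq1$, the total Betti number has order $n^{b-1}$. For the torus $T^4$, the equations of $Z_M$ say that $u_0=0$, that $u_2$ is decomposable, and that $u_1u_2=0$. This variety has dimension $12$, so the total Betti number has order $n^{11}$. The standard chain complex has size of order $n^{15}$.
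\end{example}

\begin{example}
The exponent can vary with the slope. Let $M=S^2\times\#_g(S^4\times S^4)$ with $g\geq2$. The locus in $Z_M$ where the coordinate on $H^2(M)$ vanishes has dimension $4g$ and largest slope $6$. Its complement has dimension $2g+2$ and largest slope $8$. The exponent in Theorem \ref{thm:shape} is thus $4g-2$ below slope $6$, and $2g$ between slopes $6$ and $8$.
\end{example}

\subsection{Transit varieties}

By a theorem of Knudsen \cite{Kn}, extending work of F\'elix--Thomas \cite{FT}, the homology in question is that of a two-step nilpotent Lie algebra. It is shown in \cite{KMT} that a \emph{transit algebra} of raising and lowering operators acts on this homology. Stability is deduced there at slopes where one kind of operator suffices, from finite generation or its dual. In general, neither finiteness property is available.

We use both kinds of operator at once. The even generators of the transit algebra generate a polynomial ring $S$, and the Chevalley--Eilenberg complex is the tensor product of a local cohomology module of $S$ with a finite free differential module supported on $Z_M$. Three steps remain. An argument with differential operators shows that the components of $Z_M$ contribute additively to leading order. Reduction modulo large primes shows that each contribution has a limit. An Euler characteristic estimate shows that the limit is nonzero.

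\subsection{Related work}

Drummond-Cole and Knudsen computed the whole table for surfaces \cite{DK}. Maguire computed it for $\mathbb{CP}^3$ \cite{Ma}, and Yameen treated slope $d-2$ for $\mathbb{CP}^m$ \cite{Ya}. Some slopes below $d-1$ are treated in \cite{KMT} under vanishing hypotheses on $H_*(M)$.

The limits of \S\ref{sec:limits} are bigraded relatives of K\"uronya's asymptotic cohomological functions \cite{Ku}, for which Li has proved an additivity formula \cite{Li} analogous to Proposition \ref{prop:additive}. Our proof of that proposition uses the injectivity of torsion $\cD$-modules, which goes back to Kashiwara and Lyubeznik \cite{Ly}. The use of Frobenius is borrowed from Hilbert--Kunz theory \cite{Mo,BLM}, and the discriminant estimate follows Hochster--Huneke \cite{HH}. The equation $x^2=0$ also defines the self-commuting cone of Duflo--Serganova \cite{DS}.

\section{Algebraic background}\label{sec:background}

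In this section, we estimate the bigraded pieces of certain local cohomology modules.

\subsection{Steps and slopes}

A bidegree $\gamma=(n,i)\in\Z^2$ has weight $n$, degree $i$, and slope $i/n$. We write $|\gamma|=1+|n|+|i|$ and $V\langle\delta\rangle_\gamma=V_{\gamma-\delta}$.

Fix $w_1,\dots,w_r\in\Z_{>0}\times2\Z$, and let $E=\Q[z_1,\dots,z_r]$ with $z_j$ in bidegree $w_j$. Let $S=\Q[t_1,\dots,t_r]$, where each variable is declared to be of one of two types. A \emph{raising} variable $t_j$ has bidegree $w_j$ and acts on $E$ by multiplication by $z_j$. A \emph{lowering} variable $t_j$ has bidegree $-w_j$ and acts by $\partial/\partial z_j$. We call $w_j$ the \emph{step} of $t_j$, and the slope of $t_j$ is that of its step.

Let $\fa$ be the ideal generated by the lowering variables, and let $q$ be their number. Up to a shift, $E$ is the local cohomology module $H^q_\fa(S)$. In particular, it is a left module over the Weyl algebra $\cD$ of differential operators on $S$. The \v{C}ech complex is a flat resolution of this module. Up to the same shift, therefore,
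\begin{equation}\label{eq:tor}
\Tor_l^S(N,E)\cong H_\fa^{q-l}(N).
\end{equation}

By a \emph{variety}, we mean $Y=\Spec A$ with $A=S/\fp$ and $\fp$ a bihomogeneous prime. The variables of $Y$ are those not in $\fp$, and we speak accordingly of the steps and slopes of $Y$. Let $L_Y\subseteq\Z^2$ be the subgroup generated by the steps of $Y$, let $\rk Y$ be its rank, and set $e(Y)=\dim Y-\rk Y\geq0$. We say that $Y$ is \emph{conical} if $\fp$ is also homogeneous in the raising variables and in the lowering variables separately. Define
\[h_Y^l(\gamma)=\dim H_\fa^l(A)_\gamma,\qquad h_Y=\sum_lh_Y^l.\]
Everything in this section also applies to the coarser grading in which each step $(n,i)$ is replaced by $(n,0)$. This replaces $h_Y$ by $\sum_ih_Y(n,i)$.

\subsection{Local cohomology and growth}

Let $A_\Z$ be the image of $\Z[t_1,\dots,t_r]$ in $A$. Set $A_p=A_\Z/p$ for $p$ prime and $A_0=A$, and define $h^l_{Y,p}$ and $h_{Y,p}$ using $A_p$. An estimate is \emph{uniform} if it holds for $p=0$ and all large primes $p$, with constants independent of $p$. A function of $p$ and $\gamma$ is \emph{subordinate to $Y$} if it is uniformly bounded by a finite sum of translates of functions $h_{Y',p}$ with $Y'\subsetneq Y$.

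\begin{lemma}\label{lem:growth}
Let $Y$ be a variety.
\begin{enumerate}
\item The function $h_{Y,p}$ is supported in $L_Y$, within a uniformly bounded distance of the cone spanned by the steps of $Y$.
\item For fixed $\gamma$, we have $h^l_Y(\gamma)\leq h^l_{Y,p}(\gamma)<\infty$, with equality for all but finitely many $p$.
\item A nonzero bihomogeneous $g\in A_\Z$ is a nonzerodivisor on $A_p$ for large $p$. The dimensions of its kernel and cokernel on $H_\fa^*(A_p)$ are subordinate to $Y$.
\item We have $h_{Y,p}(\gamma)=O(|\gamma|^{e(Y)})$ uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
Discarding the variables that vanish on $Y$ does not change local cohomology, so we may assume that there are none. Choose an $L_Y$-graded resolution $F$ of $A_\Z$ by finitely generated free $\Z[t]$-modules. Since $A_\Z$ is torsion free, $F/p$ resolves $A_p$. Hence $H^*_\fa(A_p)$ is computed by reducing the first $q+2$ terms of $F\otimes H_\fa^q(\Z[t])$ modulo $p$. These terms are free Abelian of finite rank in each bidegree, and they are supported in finitely many translates of the cone. This proves (1) and (2).

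For (3), choose a bigraded prime filtration of $A_\Z/g$. After inverting an integer, its quotients are shifts of the integral coordinate rings of varieties $Y'\subsetneq Y$. These rings are torsion free. For large $p$, it follows that $g$ is a nonzerodivisor on $A_p$ and that the filtration reduces to a filtration of $A_p/g$. The claim now follows from the long exact sequences in local cohomology.

For (4), induct on $\dim Y$, the case of the origin being clear. Let $w$ be a step of $Y$. By (3), the difference $|h_{Y,p}(\gamma)-h_{Y,p}(\gamma-w)|$ is subordinate to $Y$. By (1), $h_{Y,p}(\gamma-sw)$ vanishes for some $s=O(|\gamma|)$. Thus $h_{Y,p}(\gamma)$ is bounded by finitely many sums
\[\sum_sh_{Y',p}(\gamma-sw-\delta),\qquad Y'\subsetneq Y,\]
each with $O(|\gamma|)$ terms. If $\rk Y'=\rk Y$, such a sum is $O(|\gamma|^{e(Y)})$ by induction. If $\rk Y'=0$, it is bounded.

Suppose finally that $\rk Y'=1$ and $\rk Y=2$, so that $e(Y')\leq e(Y)$. Since $h_{Y',p}$ is supported on a line, the sum has at most one nonzero term, unless $\gamma$ lies on one of finitely many lines parallel to $w$. The variety $Y$ has two non-parallel steps, and all but finitely many $\gamma$ avoid the exceptional lines for one of them. The remaining $\gamma$ are covered by (2).
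\end{proof}

We also need a lower bound.

\begin{lemma}\label{lem:lower}
Let $Y$ be a conical variety having a variable of slope greater than $\alpha$. There is $c>0$ such that, for all large $X$,
\[\sum_{n\leq X,\ i\geq\alpha n}h_Y(n,i)\geq cX^{\dim Y}.\]
\end{lemma}

\begin{proof}
Let $t$ be such a variable, and call the variables of the other type \emph{opposite}. Refine the grading by giving $t_j$ the step $\tilde w_j=(w_j,1)$ if it is opposite and $\tilde w_j=(w_j,0)$ otherwise. Then $A$ is trigraded with finite dimensional pieces.

The ring $A/t$ has dimension $\dim Y-1$, and it has the same Hilbert series as a quotient of $S/t$ by a monomial ideal. Taking a prime filtration of that quotient, we see that the Hilbert series of $A$ is a finite sum of terms
\[T^\delta\prod_{t_j\in\sigma}(1-T^{\deg t_j})^{-1}.\]
Here each $\sigma$ is a set of at most $\dim Y$ variables containing $t$, and $|\sigma|=\dim Y$ for at least one term. Now tensor a finite free resolution of $A$ with $E$, and use \eqref{eq:tor} and the identity $1-T^{-w}=-T^{-w}(1-T^w)$. We find that the graded Euler characteristic of $H^*_\fa(A)$ is the sum of the corresponding terms
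\[(-1)^{q(\sigma)}\,T^{\delta'}\prod_{t_j\in\sigma}(1-T^{\tilde w_j})^{-1},\]
where $q(\sigma)$ is the number of lowering variables in $\sigma$.

Fix $\epsilon>0$, and sum the coefficients over the tridegrees $(n,i,a)$ with $n\leq X$, $i\geq\alpha n$, and $a\leq\epsilon X$. Counting lattice points gives
\[X^{\dim Y}\sum_{|\sigma|=\dim Y}(-1)^{q(\sigma)}v_\sigma(\epsilon)+o(X^{\dim Y}),\]
where $v_\sigma(\epsilon)$ is the volume of the set of $u\in\mathbb{R}_{\geq0}^\sigma$ such that $(n,i,a)=\sum u_j\tilde w_j$ satisfies $n\leq1$, $i\geq\alpha n$, and $a\leq\epsilon$.

Let $m(\sigma)$ be the number of opposite variables in $\sigma$. Since $t\in\sigma$ has slope greater than $\alpha$, the ratio $v_\sigma(\epsilon)/\epsilon^{m(\sigma)}$ has a positive limit as $\epsilon\to0$. For small $\epsilon$, the terms with least $m(\sigma)$ therefore dominate. They all have the same sign, since $|\sigma|$ and $m(\sigma)$ determine $q(\sigma)$. So the coefficient of $X^{\dim Y}$ is nonzero. The absolute value of an Euler characteristic is at most the total dimension, and the lemma follows.
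\end{proof}

\subsection{Limits}\label{sec:limits}

For a closed set $Z\subseteq\Spec S$, let $Z^\alpha\subseteq Z$ be the locus where all variables of slope other than $\alpha$ vanish.

\begin{definition}
If $\rk Y=2$, a real number $\alpha$ is \emph{regular} for $Y$ if $\dim Y^\alpha\leq\dim Y-2$. If $\rk Y=1$, the unique slope of $Y$ is declared to be regular.
\end{definition}

In rank $2$, every number that is not a slope of $Y$ is regular.

\begin{proposition}\label{prop:limit}
If $\alpha$ is regular for $Y$, then the limit
\[f_Y^l(\alpha)=\lim\frac{h_Y^l(n,i)}{n^{e(Y)}}\]
exists as $(n,i)\in L_Y$, $n\to\infty$, and $i/n\to\alpha$.
\end{proposition}

Since the limit is taken jointly in $n$ and $i/n$, it follows that $f_Y^l$ is continuous and that the convergence is uniform on compact sets of regular slopes.

\begin{proof}
Write $e=e(Y)$. All bidegrees $\gamma=(n,i)$ below have positive weight and slope near $\alpha$.

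\emph{Step 1: slow variation.} Any function subordinate to $Y$ is uniformly $O(n^{e-1})$ in a neighborhood of the slope $\alpha$. Indeed, let $Y'\subsetneq Y$. If $\rk Y'=\rk Y$, or if $\rk Y=2$ and $Y'\subseteq Y^\alpha$ has rank $1$, then $e(Y')<e$ and Lemma \ref{lem:growth}(4) applies. In every other case, a translate of $h_{Y',p}$ vanishes near slope $\alpha$ for large $n$.

In particular, this estimate holds for the change in $h^l_{Y,p}$ along a step. Joining two points of $L_Y$ by a path of steps, we obtain
\begin{equation}\label{eq:lipschitz}
h^l_{Y,p}(\gamma')=h^l_{Y,p}(\gamma)+O\big(\|\gamma'-\gamma\|\,n^{e-1}\big)
\end{equation}
uniformly, for $\gamma,\gamma'\in L_Y$ with $\|\gamma'-\gamma\|/n$ small.

\emph{Step 2: an approximate decomposition of Frobenius.} Let $D=\dim Y$. Number the variables so that $t_1,\dots,t_D$ is a transcendence basis for $A$, and set $R=\Z[t_1,\dots,t_D]$. Every variable of $Y$ satisfies a bihomogeneous equation over $R$, so the steps of $t_1,\dots,t_D$ span a subgroup of finite index in $L_Y$.

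Choose monomials $u_1=1,u_2,\dots,u_m$ forming a basis for the fraction field of $A$ over that of $R$. Clearing denominators, we find a nonzero bihomogeneous $g\in R$ with the following properties. The ring $A_\Z[1/g]$ is free over $R[1/g]$ on the $u_a$. The matrices of multiplication by the $t_j$ have entries in $g^{-1}R$, and so does the inverse of the matrix $(\tr(u_au_b))$.

Let $p$ be large, so that $A_p\subseteq A_p[1/g]$, and write $R_p=R/p$. Since $\tr(u_a^pu_b^p)=\tr(u_au_b)^p$, the $u_a^p$ also form a basis for $A_p[1/g]$, and their trace matrix has an inverse with entries in $g^{-p}R_p$. The trace of a monomial of total degree $s$ lies in $g^{-s}R_p$. Hence there is an integer $K$, independent of $p$, such that
\[g^{Kp}t^\beta\in\sum_aR_p\,u_a^p\]
for every monomial $t^\beta$ in $t_1,\dots,t_r$ with all exponents less than $p$. These monomials span $A_p$ over its subring of $p$th powers. It follows that the image of the map
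\[\bigoplus_{\nu\in\{0,\dots,p-1\}^D}A_p\longrightarrow A_p,\qquad(a_\nu)\longmapsto\sum_\nu a_\nu^p\,t^\nu\]
contains $g^{Kp}A_p$. This map is injective, because the $u_a^p$ are independent over $R_p[1/g]$ and the $t^\nu$ are independent over the $p$th powers in $R_p[1/g]$.

Let $A_p'=\bigoplus_{\delta\in L_Y}(A_p)_{p\delta}$, graded by $\delta$, with $t_j$ acting by $t_j^p$. For large $p$, exactly $p^e$ of the monomials $t^\nu$ have bidegree in $pL_Y$. Write these bidegrees as $p\delta_\nu$, and note that the $\delta_\nu$ are bounded independently of $p$. We have shown that the action of $g^K$ on the module $A_p'$ factors through $\bigoplus_\nu A_p\langle\delta_\nu\rangle$, a sum of $p^e$ terms.

\emph{Step 3: comparison of scales.} The \v{C}ech complex gives $H^l_\fa(A'_p)_\gamma=H_\fa^l(A_p)_{p\gamma}$ for $\gamma\in L_Y$. Suppose that $n$ is large. By Step 2 and \eqref{eq:lipschitz}, the image of $g^{Kp}$ in $H_\fa^l(A_p)_{p\gamma}$ has dimension at most
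\[\sum_\nu h^l_{Y,p}(\gamma-\delta_\nu)=p^e\big(h^l_{Y,p}(\gamma)+O(n^{e-1})\big).\]
The cokernel has dimension at most the sum of the dimensions of the cokernels of $g$ in the bidegrees $p\gamma-s\deg g$ for $0\leq s<Kp$. By Lemma \ref{lem:growth}(3) and Step 1, this sum is $O(p\cdot(pn)^{e-1})$.

Now set $\varphi(\gamma)=h^l_Y(\gamma)/n^e$. By Lemma \ref{lem:growth}(2), we have $h^l_Y(p\gamma)\leq h^l_{Y,p}(p\gamma)$, while $h^l_{Y,p}(\gamma)=h^l_Y(\gamma)$ once $p$ is large in terms of $\gamma$. For all such $p$, we conclude that
\begin{equation}\label{eq:frobenius}
\varphi(p\gamma)\leq\varphi(\gamma)+C/n,
\end{equation}
where $C$ depends on neither $p$ nor $\gamma$.

\emph{Step 4: convergence.} The function $\varphi$ is bounded. Let $c$ be its lower limit, and let $\epsilon>0$ be small. Choose $\gamma\in L_Y$ with $n>1/\epsilon$, with slope within $\epsilon$ of $\alpha$, and with $\varphi(\gamma)<c+\epsilon$. Let $\gamma'\in L_Y$ have slope within $\epsilon$ of $\alpha$ and weight $n'$. If $n'$ is large enough, the prime number theorem supplies a prime $p$ with $|pn/n'-1|<\epsilon$ for which \eqref{eq:frobenius} holds. Then $\|\gamma'-p\gamma\|=O(\epsilon n')$, so \eqref{eq:lipschitz} and \eqref{eq:frobenius} give $\varphi(\gamma')\leq c+O(\epsilon)$. The upper limit is therefore also $c$.
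\end{proof}

\section{Perfect modules and transit varieties}

In this section, we pass from varieties to differential modules, and then to Lie algebras.

\subsection{Additivity}

Differentials have bidegree $(0,-1)$. We call a differential bigraded $S$-module $P$ \emph{perfect} if it has a finite filtration whose quotients are finitely generated and free with zero differential. Its \emph{support} $Z$ is the support of $H(P)$. We assume throughout that the components of $Z$ are conical, and we write
\[b_P(\gamma)=\dim H(P\otimes_SE)_\gamma.\]

\begin{proposition}\label{prop:additive}
There is a finite direct sum $N$ of shifts of coordinate rings of components of $Z$, each component occurring at least once, with the following property. If $F$ is a finite free resolution of $N$, then there is a chain map
\[\phi:F\otimes_SE\longrightarrow P\otimes_SE,\]
given by a matrix with entries in $\cD$, such that the dimensions of the kernel and cokernel of $H(\phi)$ are bounded by a finite sum of translates of functions $h_{Y'}$. Each $Y'$ here is properly contained in a component of $Z$.
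\end{proposition}

By \eqref{eq:tor}, it follows that
\begin{equation}\label{eq:additive}
b_P(\gamma)=\sum_{s,l}h^l_{Y_s}(\gamma-\delta_{s,l})+\varepsilon(\gamma),
\end{equation}
where the $Y_s$ list the components of $Z$ with repetitions and $|\varepsilon|$ obeys the bound of the proposition.

\begin{proof}
Write $H=H(P)$. For an $S$-module $V$, write $V_\cD=V\otimes_S\cD$, a right $\cD$-module. This functor is exact. We regard $V_\cD$ as an $S$-module by right multiplication.

Let $\fp$ be a minimal prime of $H$ and $V\subseteq H$ a submodule. We claim that
\begin{equation}\label{eq:ext}
\Ext^j_S(S/\fp,V_\cD)_\fp=0\qquad(j>0).
\end{equation}
The order filtration of $\cD$ shows that $(V_\cD)_\fp$ is $\fp$-power torsion. Choose a regular system of parameters $f_1,\dots,f_c$ for $S_\fp$. In characteristic zero, there are derivations $\partial_j$ of $S_\fp$ with $\partial_j(f_{j'})=\delta_{jj'}$. The common kernel of $f_1,\dots,f_{j-1}$ on $(V_\cD)_\fp$ is preserved by $f_j$ and $\partial_j$. If $v$ lies in this kernel and $vf_j^m=0$, then the Weyl relation gives
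\[\big(v-\tfrac1m\,v\partial_jf_j\big)f_j^{m-1}=0.\]
By induction on $m$, the element $f_j$ acts surjectively on this kernel. The Koszul cohomology of $f_1,\dots,f_c$ thus vanishes in positive degrees, which is \eqref{eq:ext}.

Choose a bigraded filtration $0=H_0\subset H_1\subset\dots\subset H$ in which $H_s/H_{s-1}$ is a shift of $S/\fq_s$ with $\fq_s$ prime. Every minimal prime of $H$ occurs among the $\fq_s$. Suppose that $\fq_s=\fp$ is minimal. Suppressing shifts, consider the map $S/\fp\to(H_s/H_{s-1})_\cD$ sending $a$ to $a\otimes1$. By \eqref{eq:ext}, it lifts to $(H_s)_\cD$ after multiplication by a bihomogeneous element outside $\fp$.

The obstructions to realizing this lift by a map $S/\fp\to P_\cD$ in the derived category lie in finitely many subquotients of the groups $\Ext^j_S(S/\fp,H_\cD)$ with $j>0$. By \eqref{eq:ext}, these also vanish after multiplication by a bihomogeneous element outside $\fp$. Let $g_s\notin\fp$ be the product of the two multipliers.

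Let $N$ be the sum of the resulting shifts of $S/\fq_s$, over those $s$ with $\fq_s$ minimal. By adjunction, we obtain a map $\Phi:F_\cD\to P_\cD$ of differential right $\cD$-modules. Its effect on homology is a filtered map. The $s$th graded piece is $g_s\otimes1$ if $\fq_s$ is minimal, and otherwise it is the map from $0$ to $(S/\fq_s)_\cD$. Hence $H(\Phi)$ is injective. Moreover, the homology of the cone of $\Phi$ has a finite filtration by shifts of modules $(S/\fq)_\cD$, with each prime $\fq$ strictly containing a minimal prime of $H$.

Set $\phi=\Phi\otimes_\cD E$. The K\"unneth spectral sequence bounds the homology of the cone of $\phi$ by finitely many shifts of the groups
\[\Tor^\cD_*((S/\fq)_\cD,E)=\Tor_*^S(S/\fq,E).\]
The proposition now follows from \eqref{eq:tor}.
\end{proof}

\subsection{Rays}

Define $\mu(Y)$ and $D(\alpha)$ for $Z$ as in the introduction. Fix an integer $k$. In this subsection, a \emph{line} is a set $\{(n,kn+c)\mid n\in\Z\}$, which we call high or low according to the size of $c$. Estimates on a line refer to $n\to\infty$.

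For a variable $t$ with step $w$, define $P/t^m$ to be the cone of $t^m:P\langle mw\rangle\to P$ if $t$ is raising, and the fiber of $t^m:P\to P\langle mw\rangle$ if $t$ is lowering. This module is perfect with support $Z\cap\{t=0\}$. The long exact sequence gives
\begin{equation}\label{eq:koszul}
|b_{P/t^m}(\gamma)-b_P(\gamma)|\leq\sum_{|j|\leq1}b_P\big(\gamma-mw+(0,j)\big).
\end{equation}

\begin{proposition}\label{prop:rays}
Let $P$ be a perfect module with support $Z$.
\begin{enumerate}
\item On every sufficiently high line, $b_P=O(n^{D(k)-2})$ and $\varepsilon=O(n^{D(k)-3})$. Both vanish there if $D(k)=-\infty$.
\item Let $e\geq0$ be an integer with $e\geq\dim Z^k-1$ and $e>D(k)-2$. On every line, $b_P=(c(n)+o(1))n^e$ for a periodic function $c$. Its period divides the least common multiple of the weights of the steps of slope $k$.
\item If $\dim Z^k\geq1$, then $b_P$ is not $o(n^{\dim Z^k-1})$ on some line.
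\end{enumerate}
\end{proposition}

\begin{proof}
For (1), apply Lemma \ref{lem:growth} to the finitely many varieties $Y$ involved in \eqref{eq:additive}. If $\mu(Y)\leq k$, then $h_Y$ vanishes on high lines. If $\mu(Y)>k$ and $\rk Y=1$, then $h_Y$ eventually vanishes on each line. Otherwise, $h_Y=O(n^{\dim Y-2})$ and $\dim Y\leq D(k)$, with strict inequality for the varieties that bound $\varepsilon$.

For (2), fix a line, and let $t$ have slope less than $k$. For large $m$, the right side of \eqref{eq:koszul} involves only high lines. By (1), replacing $P$ by $P/t^m$ changes $b_P$ on our line by $o(n^e)$. This replacement preserves $Z^k$ and does not increase $D(k)$. After doing so for each such $t$ in turn, we may assume that $Z$ has no slope less than $k$.

Now $b_P$ vanishes on all sufficiently low lines. If $t$ has slope greater than $k$ and $m$ is large, then \eqref{eq:koszul} shows that replacing $P$ by $P/t^m$ does not change $b_P$ on our line. We may therefore assume that $Z=Z^k$. Every variety in \eqref{eq:additive} then has rank at most $1$, and the claim follows from Lemma \ref{lem:growth} and Proposition \ref{prop:limit}.

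For (3), form $P'$ from $P$ by applying the operation $P\mapsto P/t$ once for each variable $t$ of slope other than $k$. The support of $P'$ is $Z^k$, so $b_{P'}$ is supported on finitely many lines. By \eqref{eq:additive} and Lemmas \ref{lem:growth} and \ref{lem:lower}, its sum over weights at most $X$ has order $X^{\dim Z^k}$. Since $b_{P'}$ is bounded by a finite sum of translates of $b_P$, the claim follows.
\end{proof}

\subsection{Lie algebras}

Let $\fg$ be a finite dimensional bigraded Lie algebra over $\Q$, concentrated in positive weights, with signs governed by the degree. Suppose given an exact sequence $0\to\fh\to\fg\to\fk\to0$ with $\fh$ central and $\fk$ Abelian. This is an \emph{exact transit} in the language of \cite{KMT}. We write $[1]$ for the shift raising degree by one, and superscripts $0$ and $1$ for the parts of even and odd degree. The homology $H^{\rm Lie}_*(\fg)$ is that of the Chevalley--Eilenberg complex $\Sym(\fg[1])$.

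\begin{definition}
The \emph{transit variety} $Z(\fg)$ is the closed subset of $\fk[1]^0\times(\fh[1]^0)^\vee$ consisting of the pairs $(x,\eta)$ such that $[x,x]=0$ and $\eta([x,\theta])=0$ for all $\theta\in\fk[1]^1$.
\end{definition}

This set may be reducible, and its components are conical. Choose a linear splitting of the transit, and take $E=\Sym(\fg[1]^0)$. Declare the variables associated to a bihomogeneous basis of $\fh[1]^0$ to be raising, and those associated to a bihomogeneous basis of $\fk[1]^0$ to be lowering. Then $\Spec S=\fk[1]^0\times(\fh[1]^0)^\vee$.

\begin{lemma}\label{lem:ce}
The Chevalley--Eilenberg complex of $\fg$ has the form $P\otimes_SE$, where $P$ is perfect with support $Z(\fg)$.
\end{lemma}

\begin{proof}
Choose bihomogeneous bases $\{\theta_a\}$ of $\fk[1]^1$ and $\{\omega_c\}$ of $\fh[1]^1$, and let $\Lambda$ be the exterior algebra on their union. The Chevalley--Eilenberg complex is $\Lambda\otimes E$. Its differential removes two generators from $\fk[1]$ and multiplies by their bracket. Sorting these generators by parity gives
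\[\partial=\sum_cq_c\,\omega_c+\sum_a\ell_a\,\partial_{\theta_a}+\sum_{a,b,c}\kappa_{abc}\,\omega_c\,\partial_{\theta_a}\partial_{\theta_b},\]
with $q_c,\ell_a\in S$ and $\kappa_{abc}\in\Q$. Up to nonzero scalars, the $q_c$ are the coordinates of $[x,x]$, and $\ell_a=\eta([x,\theta_a])$. The operators $\omega_c$ and $\partial_{\theta_a}$ anticommute, so the same formula defines a differential on $P=\Lambda\otimes S$. It strictly lowers the number of $\theta$'s minus the number of $\omega$'s, so $P$ is perfect.

The graded commutators $[\partial,\partial_{\omega_c}]$ and $[\partial,\theta_a]$ act by zero on $H(P)$. They differ from $q_c$ and $\ell_a$, respectively, by nilpotent $S$-linear operators. So $q_c$ and $\ell_a$ act nilpotently on $H(P)$, and the support lies in $Z(\fg)$.

Conversely, suppose that a point $z$ lies outside the support. Some bihomogeneous $g$ with $g(z)\neq0$ annihilates $H(P)$. Then $P[1/g]$ is acyclic and has a finite free filtration, so it is contractible. Hence the specialization of $P$ at $z$ is acyclic. At a point of $Z(\fg)$, however, only the third sum in $\partial$ survives, and $1\in\Lambda$ is a cycle that is not a boundary.
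\end{proof}

\begin{theorem}\label{thm:lie}
If $\dim Z(\fg)\geq1$, then the part of $H_*^{\rm Lie}(\fg)$ of weight $n$ has dimension
\[(c(n)+o(1))\,n^{\dim Z(\fg)-1},\]
where $c$ is periodic and not identically zero. If every component of $Z(\fg)$ has a step of weight $1$, then $c$ is constant.
\end{theorem}

\begin{proof}
Sum \eqref{eq:additive} over all degrees, and apply \S\ref{sec:background} to the grading by weight alone. Every variety other than the origin now has rank $1$. By Lemma \ref{lem:growth}, the error term and the components of less than maximal dimension contribute $O(n^{\dim Z(\fg)-2})$. By Proposition \ref{prop:limit}, each term coming from a component $Y$ of maximal dimension has a limit on a coset of $L_Y$ and vanishes off that coset. At least one of these limits is positive by Lemma \ref{lem:lower}. If $Y$ has a step of weight $1$, the coset contains every weight.
\end{proof}

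\section{Growth phenomena}

\subsection{Application to configuration spaces}

Let $v$ and $[v,v]$ be symbols of bidegrees $(1,d-1)$ and $(2,2d-2)$. Place $H_c^j$ in bidegree $(0,-j)$, and set
\[\fk_M=H_c^*(M;\Q^w)\otimes v,\qquad\fh_M=H_c^*(M;\Q)\otimes[v,v].\]
The sum $\fg_M=\fk_M\oplus\fh_M$ is a Lie algebra in which $\fh_M$ is central and $[a\otimes v,b\otimes v]=(-1)^{|b|}ab\otimes[v,v]$.

\begin{theorem}[{\cite[Theorem 1.1]{Kn}}]
For $d$ even, $H_i(B_n(M);\Q)$ is isomorphic to the part of $H^{\rm Lie}_*(\fg_M)$ of bidegree $(n,i)$.
\end{theorem}

The lowering variables for $\fg_M$ are the coordinates on $H_c^j(M;\Q^w)$ for $j$ even, with step $(1,d-j)$. By Poincar\'e duality, the raising variables are the coordinates on
\[H_c^{d-j}(M;\Q)^\vee\cong H^j(M;\Q^w)\]
for $j$ odd, with step $(2,d+j-1)$. By duality again, $\eta(x\theta)$ vanishes for all $\theta\in H_c^{\rm odd}(M;\C^w)$ if and only if $x\eta=0$ in $H^*(M;\C)$.

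Thus $Z_M$ is the set of complex points of $Z(\fg_M)$, and the slopes agree with those of the introduction. Galois conjugate components have the same dimension and slopes, so we may work with components over $\Q$. From now on, $P$ is the module of Lemma \ref{lem:ce}, so that $b_i(n)=b_P(n,i)$.

Let $t$ be a coordinate on $H_c^d(M;\Q^w)\cong H_0(M;\Q)\neq0$. It is a lowering variable with step $(1,0)$.

\begin{lemma}\label{lem:factor}
Let $Y=\Spec A$ be a component of $Z_M$.
\begin{enumerate}
\item We have $Y=\Spec\Q[t]\times Y_0$ for a variety $Y_0$, and $t$ acts surjectively on $H^*_\fa(A)$.
\item If $0<\alpha<\mu(Y)$, then $\rk Y=2$, the slope $\alpha$ is regular for $Y$, and $\sum_lf_Y^l(\alpha)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x^2=0$, then the component of $x$ in $H_c^0$ vanishes. A class in $H_c^d$ annihilates all classes of positive degree, so $Z_M$ is invariant under translation by $H^d_c(M;\C^w)$. This gives the product decomposition. By the K\"unneth formula, $H^*_\fa(A)$ has the tensor factor $H^1_{(t)}(\Q[t])$, on which $t$ is surjective.

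For (2), the variety $Y_0$ has a variable $t'$ of slope greater than $\alpha$, so $\rk Y=2$. Both $t$ and $t'$ vanish on $Y^\alpha$, so this locus has codimension at least $2$ in $Y$.

By (1), the function $h_Y(n,i)$ is nondecreasing in $n$. Suppose that $\sum_lf^l_Y(\alpha)=0$. Then, for $n\leq i/\alpha$, we have
\[h_Y(n,i)\leq h_Y(\lceil i/\alpha\rceil,i)=o(i^{\dim Y-2})\qquad(i\to\infty).\]
By Lemma \ref{lem:growth}(1), the sum in Lemma \ref{lem:lower} has $O(X^2)$ nonzero terms, all with $i=O(X)$. That sum is therefore $o(X^{\dim Y})$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:total}]
Every component of $Z_M$ has the step $(1,0)$, so Theorem \ref{thm:lie} applies with $c$ constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
The vanishing statement follows from \eqref{eq:additive} and Lemma \ref{lem:growth}(1).

Fix an integer $0\leq k<\mu$, and restrict $i/n$ to a compact subset of $(k,k+1)$. On this interval, $D(i/n)=D(k)$. All slopes are integers, so for large $n$ only varieties of rank $2$ having a slope greater than $k$ contribute to \eqref{eq:additive}. By Lemma \ref{lem:growth}(4), their contribution is $O(n^{D(k)-3})$, except for the components $Y$ with $\mu(Y)>k$ and $\dim Y=D(k)$.

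For such a component, $L_Y=\Z\times m_Y\Z$ for some $m_Y>0$, since $(1,0)$ is a step. By Proposition \ref{prop:limit}, the term $h^l_Y(\gamma-\delta)$ equals
\[\big(f^l_Y(i/n)+o(1)\big)\,n^{D(k)-2}\]
for $i$ in one residue class modulo $m_Y$, and it vanishes for all other $i$. Summing these terms defines $f_i$. Positivity is Lemma \ref{lem:factor}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rays}]
We first note that $e\geq0$. If $k<\mu$, then $D(k)\geq2$ by Lemma \ref{lem:factor}. If $k=\mu$, then $Z_M^k\neq\{0\}$, because $Z_M$ contains every pair $(0,\eta)$, and the lowest degree component of a square-zero class has square zero.

If $e>D(k)-2$, the theorem follows from Proposition \ref{prop:rays}(2) and (3). This case includes $k=\mu$, and the bound on the period holds because every step has weight $1$ or $2$.

Suppose now that $e=D(k)-2$. On a sufficiently high line of slope $k$, the error term in \eqref{eq:additive} is $O(n^{e-1})$, and components with $\mu(Y)\leq k$ contribute nothing. The slope $k$ is regular for the other components. So Proposition \ref{prop:limit} gives the required asymptotics on high lines. By Lemma \ref{lem:factor}(2), the leading coefficient is nonzero on some such line.

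It remains to descend to an arbitrary line. Write $\mathcal H=H(P\otimes_SE)$, and let $\phi$ be the map of Proposition \ref{prop:additive}. We claim that the image of $H(\phi)$ lies in $t^m\mathcal H$ for every $m$. Let $\phi_0=\phi$ and $\phi_{j+1}=\phi_jt-t\phi_j$. These are chain maps. Since the entries of $\phi$ are differential operators, $\phi_j=0$ for $j$ greater than some $J$. Hence
\[\phi\,t^{m+J}=\sum_{j=0}^J\binom{m+J}{j}t^{m+J-j}\phi_j.\]
By Lemma \ref{lem:factor}(1), $t$ is surjective on $H(F\otimes_SE)$, and the claim follows. So $\mathcal H/t^m\mathcal H$ is a quotient of the cokernel of $H(\phi)$. As in Proposition \ref{prop:rays}(1), its dimension is $O(n^{e-1})$ on all sufficiently high lines, where the required height does not depend on $m$.

Now fix a line, and choose $m$ so large that its translate by $(-m,0)$ is high. This is possible because $k>0$. For $\gamma$ on the given line, the long exact sequence for the fiber $P/t^m$ gives
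\[b_P(\gamma)=b_{P/t^m}(\gamma)+b_P\big(\gamma-(m,0)\big)+O(n^{e-1}).\]
We have already treated the second term. The support of $P/t^m$ is $Z_M\cap\{t=0\}$. By Lemma \ref{lem:factor}(1), passing to this support lowers $D(k)$ by one and leaves $Z_M^k$ unchanged. So Proposition \ref{prop:rays}(2) applies to the first term with exponent $e$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
The line $H_c^d(M;\C^w)$ lies in every component of $Z_M$. If $\dim Z_M=1$, then $Z_M$ is this line and $\mu=0$, so the vanishing statement of Theorem \ref{thm:shape} applies. Otherwise, every component has a positive slope, and $D(1/2)=\dim Z_M$. For connected $M$, the number $b_i(n)$ is independent of $n$ for $n>i$ \cite[Theorem 1.3]{Kn}. The corollary follows on setting $n=2i$ in Theorem \ref{thm:shape}.
\end{proof}

\subsection{Loose ends}

Our theorems give the exponents explicitly, but not the leading coefficients. For example, the proof shows that
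\[c_M=\sum_Ym_Y(P)\,\lim_{n\to\infty}\frac{\sum_ih_Y(n,i)}{n^{\dim Y-1}},\]
where $Y$ ranges over the components of maximal dimension and $m_Y(P)$ is the length of $H(P)$ at the generic point of $Y$. We have no closed formula for these limits in general.

We also obtain no rate of convergence. In particular, we address the question of \cite[\S4.3]{KMT} only to leading order, and we make no claim of exact quasi-polynomiality. Graded pieces of local cohomology are known to behave irregularly in general \cite{CH}.

\end{document}
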